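\documentclass[10pt]{article}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb, amsfonts, amsthm}
\usepackage[leqno]{amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\ccc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\pp{\mathbb{P}}
\def\pt{\partial}
\def\bpt{\overline{\pt}}
\def\ud{\mathrm{d}}
\def\btau{\bar{\tau}}
\def\bxi{\bar{\xi}}
\def\bD{\overline{D}}
\def\re{\mathrm{Re}}
\def\Hom{\mathrm{Hom}}
\def\Hess{\mathrm{Hess}}

\title{Positive Holomorphic Sectional Curvature on Twistor Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In 1957 Tsukamoto \cite{tsu57} proved that a compact K\"ahler manifold with positive holomorphic sectional curvature is simply connected. The hypothesis makes sense for any Hermitian metric $h$. If $R$ is the curvature of the Chern connection, it reads
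\begin{equation}\label{pos}
H(X)=\frac{R(X,\bar X,X,\bar X)}{h(X,X)^2}>0\quad\textrm{for every nonzero $(1,0)$-vector }X.
\end{equation}

For K\"ahler metrics the consequences of (\ref{pos}) are by now well understood. Hitchin \cite{hit75} showed that it holds on all Hirzebruch surfaces. Yau \cite[Problem 47]{yau82} asked whether it forces the manifold to be projective and rationally connected. Heier-Wong \cite{hw20} obtained rational connectedness for projective manifolds, and X. Yang \cite{yang18} answered Yau's question affirmatively in full.

Part of this theory survives without the K\"ahler condition. Yang proved that a compact Hermitian manifold satisfying (\ref{pos}) has Kodaira dimension $-\infty$ \cite{yang16}, and that its holomorphic maps to Hermitian manifolds with $H\leq0$ are constant \cite{yang18b}. He also studied Hopf surfaces, which carry metrics with $H\geq0$ \cite{yang16}. A stronger curvature condition was introduced by Yang-Zheng \cite{yz19} in order to extend further K\"ahler theorems. The results just quoted control holomorphic objects. Tsukamoto's argument uses the second variation of arc length, and it breaks down in the presence of torsion. This leaves the following problem, which to our knowledge has remained open.
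\begin{quote}
\emph{Does (\ref{pos}) restrict the fundamental group of a compact Hermitian manifold, and if so, which groups occur?}
\end{quote}

We shall prove that there is no restriction at all. \emph{The twistor space of every compact anti-self-dual 4-manifold admits an Hermitian metric with positive holomorphic sectional curvature} (Theorem \ref{main}). No assumption is made on the sign of the curvature of the 4-manifold. By a theorem of Taubes \cite{tau92}, it follows that \emph{in each complex dimension $n\geq3$, every finitely presented group is the fundamental group of a compact Hermitian manifold satisfying (\ref{pos})} (Corollary \ref{groups}). We also obtain simply connected examples which are not bimeromorphic to any K\"ahler manifold.

Our starting point is the method by which Fei \cite{fei15} solved the Strominger system on twistor spaces of hyperk\"ahler 4-manifolds with one fiber removed. He gives the 4-manifold and the twistor sphere independent weights, computes the Chern curvature in a coframe that rotates with the twistor parameter, and spends the free parameters of the ansatz on the curvature terms that are in the way. We do the same with the inequality (\ref{pos}) in place of the anomaly equation. When the twistor spheres are small, the curvature is large and positive in all directions except the horizontal ones. Weights alone cannot repair these directions (Remark \ref{necessary}). We therefore enlarge the ansatz by rapidly oscillating terms, one of which couples the horizontal and vertical parts. The idea of producing a quadratic gain from a sum of localized waves goes back to Nash \cite{nash54}. Curvature computations for the standard twistor metrics can be found in \cite{dm91, dlm12}, but we shall not need them.

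Section \ref{s2} recalls the curvature formula and the twistor construction. The metrics are constructed in Section \ref{s3}, and Section \ref{s4} applies the result to particular 4-manifolds. Section \ref{s5} can be read independently. It treats a Hopf surface by hand and shows that (\ref{pos}) does not imply the existence of a rational curve either.

\section{Preliminaries}\label{s2}

\subsection{Holomorphic Sectional Curvature}

Hermitian forms are linear in the first variable and antilinear in the second. We write $R_h(X)=R(X,\bar X,X,\bar X)$. Choose holomorphic coordinates centered at a point, extend tangent vectors with constant coefficients, and restrict $h$ to the line $\tau\mapsto\tau X$. The usual formula $R_{i\bar jk\bar l}=-\pt_i\pt_{\bar j}h_{k\bar l}+h^{p\bar q}\pt_ih_{k\bar q}\,\pt_{\bar j}h_{p\bar l}$ says that
\[R_h(X)=-\pt_\tau\pt_{\btau}h(X,X)+|\gamma|_h^2,\qquad\gamma(Y)=\pt_\tau h(X,Y),\]
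with derivatives taken at $\tau=0$. Hence for every $Y\neq0$ we have
\begin{equation}\label{lower}
R_h(X)\geq-\pt_\tau\pt_{\btau}h(X,X)+\frac{|\pt_\tau h(X,Y)|^2}{h(Y,Y)}.
\end{equation}
Under a conformal change,
\begin{equation}\label{conf}
e^{\psi}R_{e^{-\psi}h}(X)=R_h(X)+\pt\bpt\psi(X,\bar X)\,h(X,X).
\end{equation}

\subsection{Anti-Self-Dual 4-manifolds and Their Twistor Spaces}

Let $(M,g)$ be an oriented Riemannian 4-manifold. Its twistor space $\pi:Z\to M$ is the $S^2$-bundle of orthogonal complex structures on the tangent spaces that induce the given orientation. The Levi-Civita connection gives a splitting \[TZ=E\oplus V,\] where $V$ is vertical and $E_z=(T_xM,J)$ at $z=(x,J)$. This makes $Z$ an almost complex manifold. By Atiyah-Hitchin-Singer \cite{ahs78}, it is a complex 3-fold if $M$ is anti-self-dual, that is, if $W^+=0$. We identify $TZ$ with $T^{1,0}Z$. For $v\in E_z$ and $f\in C^\infty(M)$ we put
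\[\pt_vf=\tfrac12\left(\ud f(v)-i\,\ud f(Jv)\right),\qquad\bpt_vf=\tfrac12\left(\ud f(v)+i\,\ud f(Jv)\right).\]
For real $f$, the number $\pt_vf$ is nonzero exactly when $\ud f$ does not vanish on the plane $\ccc v$.

We need the flat case explicitly. Let $M=\ccc^2$ with coordinate $u=(u_1,u_2)$, and define the antilinear map \[\mathbf{j}u=(-\bar u_2,\bar u_1).\] It satisfies $\mathbf{j}^2=-1$ and $\langle u,\mathbf{j}u\rangle=0$. The twistor space is $Z_0=\ccc^2\times\ccc\pp^1$. Away from $\zeta=\infty$ it has holomorphic coordinates $(w,\zeta)$, where
\[w=u-\zeta\,\mathbf{j}u,\qquad u=\frac{w+\zeta\,\mathbf{j}w}{s},\qquad s=1+|\zeta|^2.\]
Up to replacing $\zeta$ by $i\zeta$, these are the coordinates of \cite[Section 4.1]{fei15}. Set
\[\theta=\ud u-\zeta\,\mathbf{j}\,\ud u=\ud w+(\mathbf{j}u)\,\ud\zeta.\]
Then $\theta/\sqrt s$ is a unitary coframe of $E$. We normalize the round metric on twistor spheres so that $\ud\zeta/s$ is a unitary coframe of $V$.

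An element $U\in U(2)$ acts on $Z_0$ by $(u,\zeta)\mapsto(Uu,\zeta\det U)$. Applying this to each tangent space, we see that on any twistor space the rule $e_1\wedge e_2\mapsto\pt_\zeta$ defines an isometry $\Lambda^2E\cong V$ which does not depend on the unitary basis $e_1,e_2$. We use it without further comment.

Finally, let $X=(v,\xi)\in\ccc^2\times\ccc$ be a constant vector in the coordinates $(w,\zeta)$, and let $Y=\pt_\zeta=(0,1)$. Along the line $(w,\zeta)=\tau X$ we have $s=1+|\tau\xi|^2$ and, modulo $O(|\tau|^3)$,
\begin{equation}\label{line}
\begin{split}
u&=\tau v+|\tau|^2\xi\,\mathbf{j}v,\\
\theta(Y)&=\btau\,\mathbf{j}v-|\tau|^2\bxi\,v,\\
\theta(X)&=v+\btau\xi\,\mathbf{j}v-|\tau\xi|^2v.
\end{split}
\end{equation}

\section{Positively Curved Metrics on Twistor Spaces}\label{s3}

From now on $(M,g)$ is compact and anti-self-dual. Fix $t\in(0,1]$. For $X\in TZ$, let $v=t^{-1}\pi_*X\in E$ and let $\xi\in V$ be the vertical part of $X$. Our ansatz is
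\begin{equation}\label{ansatz}
h(X,X)=|v|^2+|\xi|^2+2\re\langle Av,\xi\rangle+B(v,v),
\end{equation}
where $A$ is a small section of $\Hom(E,V)$ and $B$ is a small Hermitian form on $E$. For $A=B=0$ this is the standard twistor metric of $t^{-2}g$. We call $X$ a \emph{unit} vector if $|v|^2+|\xi|^2=1$.

\subsection{Curvature of the Ansatz (\ref{ansatz})}

Fix $z=(x,J)\in Z$ and a unitary basis of $E_z$. Parameterize $M$ near $x$ by $u\mapsto\exp_x(tu)$, and trivialize $TM$ by parallel transport along radial geodesics. For small $t$ this identifies a neighborhood of $z$ with
\[\Omega=\{|u|<1,\ |\zeta|<1\}\subset Z_0,\]
with $z$ at the origin, and it identifies $E$ and $V$ with the corresponding bundles of $Z_0$. We call this the \emph{chart at $z$}. In the coframes $\theta/\sqrt s$ and $\ud\zeta/s$, the tensors $A$ and $B$ become matrix-valued functions on $\Omega$. The same functions define a metric $h^\flat$ that is Hermitian for the complex structure of $Z_0$:
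\begin{equation}\label{flat}
h^\flat(X,X)=\frac{|\theta X|^2+B(\theta X,\theta X)}{s}+\frac{|\ud\zeta(X)|^2}{s^2}+\frac{2\re\big(A(\theta X)\,\overline{\ud\zeta(X)}\big)}{s^{3/2}}.
\end{equation}
For $\psi\in C^\infty(M,\rr)$ and $v\in E_z$, write
\[Q_\psi(v)=\tfrac14\left(\Hess\,\psi(v,v)+\Hess\,\psi(Jv,Jv)\right).\]

\begin{lemma}\label{compare}
There are positive constants $\delta_0,t_0,C_0$, depending only on $(M,g)$, with the following property. If $t\leq t_0$ and $\|A\|_{C^2(\Omega)}+\|B\|_{C^2(\Omega)}\leq\delta_0$, then every unit vector $X$ at $z$ satisfies $\frac12\leq h(X,X)\leq2$ and
\begin{equation}\label{C0}
|R_h(X)-R_{h^\flat}(X)|\leq C_0t^2.
\end{equation}
Moreover, for each fixed $\psi\in C^\infty(M,\rr)$, pulled back to $Z$, we have uniformly in $z$ and $X$
\begin{equation}\label{levi}
\pt\bpt\psi(X,\bar X)=t^2Q_\psi(v)+t\,\ud\psi(\xi\,\mathbf{j}v)+O(t^3).
\end{equation}
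\end{lemma}
\begin{proof}
In the radial gauge, the orthonormal coframe of $t^{-2}g$ is $\ud u+O(t^2)$ and the connection form is $O(t^2)$. These estimates hold in every $C^k$-norm on $\{|u|<1\}$, uniformly in $x$, and the error terms vanish at $u=0$. Therefore the complex structure of $Z$ differs from that of $Z_0$, and $h$ differs from $h^\flat$, by $O(t^2)$ in $C^2(\Omega)$. The constants depend only on $(M,g)$, because $A$ and $B$ are bounded in $C^2(\Omega)$. The Chern curvature is a smooth function of the 2-jets of the metric and the complex structure, so (\ref{C0}) follows.

For the complex structure of $Z_0$, we get the first two terms of (\ref{levi}) by inserting the expression for $u$ from (\ref{line}) into $\psi(\exp_x(tu))$ and applying $\pt_\tau\pt_{\btau}$. The first and second derivatives of this function are $O(t)$. Changing the complex structure by $O(t^2)$ thus changes the result by $O(t^3)$.
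\end{proof}

For a function $f$ on $\Omega$, let $[f]_m$ be the largest modulus at the origin of a derivative of $f$ of order at most two that involves exactly $m$ differentiations in $u,\bar u$. In particular $[f]_0\geq|f(0)|$. In the next lemma $\pt_v=\sum v_p\,\pt/\pt u_p$, and derivatives act only on the coefficients of $A$ and $B$.

\begin{lemma}\label{model}
There are absolute constants $\delta_1,C_1>0$ such that, if all $[A]_m$ and $[B]_m$ are at most $\delta_1$, then every unit vector $X=(v,\xi)$ at the origin satisfies
\[R_{h^\flat}(X)\geq|\xi|^2+\frac12\left|(\pt_vA)(v)+B(v,\mathbf{j}v)\right|^2-(\pt_v\bpt_vB)(v,v)-C_1\left([A]_2^2+[B]_1^2\right).\]
\end{lemma}
\begin{proof}
We apply (\ref{lower}) with $Y=\pt_\zeta$, noting that $h^\flat(Y,Y)=1$ at the origin. By (\ref{line}), any function $f$ satisfies, at $\tau=0$,
\[\pt_\tau f=\pt_vf+O(|\xi|[f]_0),\qquad\pt_\tau\pt_{\btau}f=\pt_v\bpt_vf+O(|\xi|[f]_1+|\xi|^2[f]_0).\]
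We treat the terms of (\ref{flat}) in turn. Since $v\perp\mathbf{j}v$, we have $|\theta X|^2=|v|^2(1-|\tau\xi|^2)+O(|\tau|^3)$. Hence
\[\frac{|\theta X|^2}{s}+\frac{|\xi|^2}{s^2}=1-2|\tau\xi|^2+O(|\tau|^3),\]
which contributes $2|\xi|^2$ to $-\pt_\tau\pt_{\btau}h^\flat(X,X)$. For the other two terms, observe that the first $\tau$- and $\btau$-derivatives of $\theta X$ are $O(|\xi|)$. Those of $s$ vanish, and the mixed second derivatives of $\theta X$ and $s$ are $O(|\xi|^2)$. This gives
\[\begin{split}
\pt_\tau\pt_{\btau}\left(s^{-1}B(\theta X,\theta X)\right)&=(\pt_v\bpt_vB)(v,v)+O(|\xi|[B]_1+|\xi|^2[B]_0),\\
\pt_\tau\pt_{\btau}\left(s^{-3/2}A(\theta X)\,\bxi\right)&=O(|\xi|[A]_2+|\xi|^2[A]_1+|\xi|^3[A]_0).
\end{split}\]
Next, the polarization of (\ref{flat}) is
\[h^\flat(X,Y)=\frac{\langle\theta X,\theta Y\rangle+B(\theta X,\theta Y)}{s}+\frac{\xi}{s^2}+\frac{A(\theta X)+\xi\,\overline{A(\theta Y)}}{s^{3/2}}.\]
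Using $\theta Y=\btau\,\mathbf{j}v+O(|\tau|^2)$ and $v\perp\mathbf{j}v$, we obtain
\[\pt_\tau h^\flat(X,Y)=B(v,\mathbf{j}v)+(\pt_vA)(v)+O(|\xi|[A]_0).\]
Substitute these into (\ref{lower}) and use $|a+b|^2\geq\frac12|a|^2-|b|^2$. The errors linear in $|\xi|$ are at most $\frac12|\xi|^2+C_1([A]_2^2+[B]_1^2)$. All other errors are $O(\delta_1|\xi|^2)$, hence at most $\frac12|\xi|^2$ if $\delta_1$ is small.
\end{proof}

The expression inside the square in Lemma \ref{model} is a quadratic form in $v\in\ccc^2$, so it vanishes in some direction at every point. Our task is to make $-\pt_v\bpt_vB$ positive in exactly those directions.

\subsection{The Oscillating Terms}

Choose an anti-self-dual 2-form on $M$, not necessarily closed, that is transverse to the zero section of the rank 3 bundle $\Lambda^-$. Its zero set $\Gamma$ is a finite union of disjoint embedded circles, possibly empty. On $M\setminus\Gamma$ the form determines an orthogonal almost complex structure $J'$ inducing the opposite orientation. As $J'$ commutes with every $J\in Z_x$, we get an orthogonal splitting into complex line bundles
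\[E=L_1\oplus L_2,\qquad L_1=\ker(J-J'),\quad L_2=\ker(J+J'),\]
over $\pi^{-1}(M\setminus\Gamma)$. Let $e_1,e_2$ denote unit vectors of $L_1,L_2$, write $v=v_1e_1+v_2e_2$, and define the Hermitian form
\[b_0(v,v)=|v_1|^2-|v_2|^2.\]
In this basis
\begin{equation}\label{b0}
b_0(v,\mathbf{j}v)=-2v_1v_2.
\end{equation}

Let $T^N=(\rr/2\pi\zz)^N$ have coordinates $y_1,\dots,y_N$. Given real functions $\phi_1,\dots,\phi_N$ on $M$ and $v\in E_z$, we introduce the constant vector fields
\[D_v=\sum_k(\pt_v\phi_k)\frac{\pt}{\pt y_k},\qquad\bD_v=\sum_k(\bpt_v\phi_k)\frac{\pt}{\pt y_k}\]
on $\{z\}\times T^N$. They act on tensors on $Z$ that depend on the parameter $y\in T^N$.

\begin{prop}\label{waves}
Let $M'\subset M\setminus\Gamma$ be compact. There exist real functions $\phi_1,\dots,\phi_N\in C^\infty(M)$, a section $a$ of $\Hom(E,V)$ and an Hermitian form $b$ on $E$, both smooth on $Z\times T^N$, and constants $K,c>0$, such that the $V$-valued quadratic form
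\[q(v)=-2v_1v_2+(D_va)(v)\]
satisfies
\begin{equation}\label{key}
K|q(v)|^2-(D_v\bD_vb)(v,v)\geq2c|v|^4
\end{equation}
at all points of $\pi^{-1}(M')\times T^N$.
\end{prop}
\begin{proof}
Abbreviate $D_p=D_{e_p}$ and $\Delta_p=D_p\bD_p$ for $p=1,2$. The operator $\Delta_p$ is real and independent of the choice of $e_p$.

At any $z\in\pi^{-1}(M')$ there is a covector that vanishes on neither of the planes $L_1,L_2$. By compactness we can find finitely many functions $\phi_k$ on $M$, and sections $\beta_k$ of $L_1^*\otimes L_2$ with compact support in $\pi^{-1}(M\setminus\Gamma)$, with two properties:
\begin{enumerate}
\item the $\beta_k$ have no common zero on $\pi^{-1}(M')$;
\item $\pt_{e_1}\phi_k\neq0$ and $\pt_{e_2}\phi_k\neq0$ on the support of $\beta_k$.
\end{enumerate}
Multiplying $\phi_2,\phi_3,\dots$ successively by large constants, we may also assume that $|\pt_{e_p}\phi_k|>|\pt_{e_p}\phi_l|$ on the support of $\beta_k$ whenever $l<k$ and $p=1,2$. Then $\pt_{e_p}(\phi_k-\phi_l)\neq0$ on the intersection of the supports of $\beta_k$ and $\beta_l$, for all $k\neq l$. Define
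\[\beta=\sum_k\beta_ke^{iy_k},\qquad f_p=-\sum_{k\neq l}\beta_k\bar\beta_l\,\frac{|\pt_{e_p}\phi_k|^2\,|\pt_{e_p}\phi_l|^2}{|\pt_{e_p}(\phi_k-\phi_l)|^2}\,e^{i(y_k-y_l)}.\]
The $f_p$ are smooth real functions. Since $\Delta_pe^{iy_k}=-|\pt_{e_p}\phi_k|^2e^{iy_k}$, and similarly for $e^{i(y_k-y_l)}$, the function $\Delta_pf_p$ is the sum of the off-diagonal terms of $|\Delta_p\beta|^2$. Thus
\begin{equation}\label{gain}
|\Delta_p\beta|^2-\Delta_pf_p=\sum_k|\beta_k|^2|\pt_{e_p}\phi_k|^4>0\quad\textrm{on }\pi^{-1}(M')\times T^N.
\end{equation}
For a small constant $\eta>0$, set
\[\begin{split}
a(v)&=-\eta\left((\bD_1\beta)\,v_1+(\bD_2\bar\beta)\,v_2\right)e_1\wedge e_2,\\
b(v,v)&=2\re(\beta v_1\bar v_2)+\eta\left(f_1|v_1|^2+f_2|v_2|^2\right).
\end{split}\]
If $e_p$ is replaced by $\mu_pe_p$ with $|\mu_p|=1$, then $v_p$ and $\bD_p$ are multiplied by $\bar\mu_p$, and the coefficient $\beta$ by $\mu_1\bar\mu_2$. Hence $a$ and $b$ are globally defined.

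We claim that $-(D_v\bD_vb)(v,v)>0$ whenever $v\neq0$ and $q(v)=0$, provided $\eta$ is small. Such a $v$ has $|v_1v_2|=O(\eta)|v|^2$. After rescaling, it therefore equals $e_1+\lambda e_2$ or $e_2+\lambda e_1$ with $\lambda=O(\eta)$. All estimates here are uniform on $\pi^{-1}(M')\times T^N$.

If $v=e_1+\lambda e_2$, the equation $q(v)=0$ gives
\[\lambda=-\frac\eta2\Delta_1\beta+O(\eta^2).\]
With $v$ held fixed, $b(v,v)=2\re(\beta\bar\lambda)+\eta f_1+O(\eta^3)$ as a smooth function of $y$, and $D_v\bD_v=\Delta_1+O(\eta)$. Consequently
\[-(D_v\bD_vb)(v,v)=-2\re(\bar\lambda\Delta_1\beta)-\eta\Delta_1f_1+O(\eta^2)=\eta\left(|\Delta_1\beta|^2-\Delta_1f_1\right)+O(\eta^2).\]
If $v=e_2+\lambda e_1$, we find in the same way $\lambda=-\frac\eta2\Delta_2\bar\beta+O(\eta^2)$, and then
\[-(D_v\bD_vb)(v,v)=-2\re(\lambda\Delta_2\beta)-\eta\Delta_2f_2+O(\eta^2)=\eta\left(|\Delta_2\beta|^2-\Delta_2f_2\right)+O(\eta^2).\]
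The claim now follows from (\ref{gain}).

Fix such an $\eta$. On the compact set $\{|v|=1\}$ over $\pi^{-1}(M')\times T^N$, the function $-(D_v\bD_vb)(v,v)$ has a positive lower bound on a neighborhood of the zero set of $q$. Outside that neighborhood $|q|$ has a positive lower bound. This gives (\ref{key}) for large $K$, as both sides are homogeneous of degree four in $v$.
\end{proof}

\subsection{The Inequality (\ref{pos})}

The waves are available only away from $\Gamma$. Near $\Gamma$ we use a conformal factor instead, which is possible because $\Gamma$ has dimension one. The order of the choices below matters.

\smallskip
\noindent\emph{The conformal factor.} Let $C_0$ be the constant of Lemma \ref{compare} and put $\Lambda=8(C_0+6)$. Choose $\psi\in C^\infty(M,\rr)$ equal to $\Lambda\,\mathrm{dist}(\cdot,\Gamma)^2$ near $\Gamma$. Along $\Gamma$ we have $\ud\psi=0$, and $\Hess\,\psi$ has eigenvalues $2\Lambda,2\Lambda,2\Lambda,0$. Its trace on any 2-plane is at least $2\Lambda$, so $Q_\psi(v)\geq\frac\Lambda2|v|^2$ there. Hence $\Gamma$ has an open neighborhood $U$ over which
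\begin{equation}\label{U}
|\ud\psi|\leq1\quad\textrm{and}\quad Q_\psi(v)\geq\frac\Lambda4|v|^2.
\end{equation}
Choose a smooth $\rho:M\to[0,1]$ that vanishes near $\Gamma$ and equals 1 outside $U$. If $\Gamma$ is empty, take $\psi=0$, $U=\emptyset$ and $\rho=1$.

\smallskip
\noindent\emph{The tensors $A$ and $B$.} Apply Proposition \ref{waves} to the support $M'$ of $\rho$. For $\kappa\in(0,1]$, we evaluate $a$ and $b$ at
\[y_k=\frac{\kappa\,\phi_k}{t}\]
and substitute into (\ref{ansatz}) the smooth tensors
\begin{equation}\label{AB}
A=\kappa\rho\,a,\qquad B=\kappa^2\rho\,b_0+\kappa^3\rho^2\,b.
\end{equation}

\begin{lemma}\label{estimate}
There is a $\kappa\in(0,1]$ such that, for all sufficiently small $t$, every unit vector $X$ satisfies $\frac12\leq h(X,X)\leq2$ and
\[R_h(X)\geq\frac12|\xi|^2+c\kappa^5\rho^2-(C_0+1)t^2.\]
\end{lemma}
\begin{proof}
Constants in this proof may depend on all the data chosen so far, but not on $\kappa$, $t$ or the point $z$. Work in the chart at $z$, taking $e_1,e_2$ as the unitary basis when $\rho(\pi(z))\neq0$. If $\rho(\pi(z))=0$, take any basis and read the terms below that contain a factor $\rho$ as zero.

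For fixed $y$, the coefficients of $a$, $b$, $\rho b_0$ and the function $\rho$ are smooth functions of $(tu,\zeta)$ with uniformly bounded derivatives. Each $u$-derivative falling on them therefore produces a factor $O(t)$. The phases $y_k=\kappa t^{-1}\phi_k(\exp_x(tu))$ do not depend on $\zeta$. Their first $u$-derivatives are $O(\kappa)$ and their second ones are $O(\kappa t)$. At the origin, $\pt_vy_k=\kappa\,\pt_v\phi_k$, with $\pt_v\phi_k$ computed on $(M,g)$. It follows that $A$ and $B$ are $O(\kappa)$ in $C^2(\Omega)$, so Lemmas \ref{compare} and \ref{model} apply for small $\kappa$ and $t$.

Write $\rho$ for $\rho(\pi(z))$ and put $m=\kappa^3\rho+\kappa t$. The chain rule gives, at the origin,
\[\begin{split}
(\pt_vA)(v)&=\kappa^2\rho\,(D_va)(v)+O(\kappa t),\\
B(v,\mathbf{j}v)&=\kappa^2\rho\,b_0(v,\mathbf{j}v)+O(\kappa^3\rho),\\
[A]_2&=O(\kappa^3\rho+\kappa^2t+\kappa t^2),\\
[B]_1&=O(\kappa^2t+\kappa^4\rho^2),\\
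(\pt_v\bpt_vB)(v,v)&=\kappa^5\rho^2(D_v\bD_vb)(v,v)+O(\kappa^4\rho t+\kappa^2t^2).
\end{split}\]
The error terms in the first four lines are $O(m)$, and the one in the last line is $O(m^2)$. By (\ref{b0}), the first two lines add up to $\kappa^2\rho\,q(v)+O(m)$. Lemma \ref{model} thus yields a constant $C$ with
\[R_{h^\flat}(X)\geq|\xi|^2+\kappa^5\rho^2\left(\frac{|q(v)|^2}{4\kappa}-(D_v\bD_vb)(v,v)\right)-C(\kappa^6\rho^2+\kappa^2t^2).\]
Fix $\kappa$ so small that, in addition to the previous requirements,
\[4K\kappa\leq1,\qquad C\kappa\leq c,\qquad C\kappa^2\leq1,\qquad4c\kappa^5\leq\tfrac12.\]
By (\ref{key}), the large bracket is at least $2c|v|^4\geq2c-4c|\xi|^2$ when $\rho\neq0$. Hence
\[R_{h^\flat}(X)\geq\frac12|\xi|^2+c\kappa^5\rho^2-t^2,\]
and (\ref{C0}) completes the proof.
\end{proof}

Only $t$ remains to be chosen. Consider the metric $\hat h=e^{-\psi}h$ and a unit vector $X$.

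Over $M\setminus U$ we have $\rho=1$, and $\pt\bpt\psi(X,\bar X)=O(t)$ by (\ref{levi}). So (\ref{conf}) and Lemma \ref{estimate} give
\[e^\psi R_{\hat h}(X)\geq c\kappa^5-O(t).\]
Over $U$, we combine (\ref{levi}) and (\ref{U}) with $\frac12\leq h(X,X)\leq2$ to get
\[\pt\bpt\psi(X,\bar X)\,h(X,X)\geq\frac\Lambda8t^2|v|^2-2t|\xi|-O(t^3).\]
Now $2t|\xi|\leq\frac14|\xi|^2+4t^2$, $|v|^2=1-|\xi|^2$ and $\Lambda/8=C_0+6$. Therefore
\[e^\psi R_{\hat h}(X)\geq\left(\frac14-\frac\Lambda8t^2\right)|\xi|^2+t^2-O(t^3).\]
Both lower bounds are positive when $t$ is small. We have arrived at our main result.

\begin{thm}\label{main}
The twistor space of any compact anti-self-dual 4-manifold admits a smooth Hermitian metric whose Chern connection has positive holomorphic sectional curvature.
\end{thm}

\section{Some Examples}\label{s4}

\subsection{Hyperk\"ahler 4-manifolds}

Compact hyperk\"ahler 4-manifolds are anti-self-dual, so Theorem \ref{main} applies to the twistor spaces from which the models of \cite{fei15} are cut. For a flat torus we get a metric with $H>0$ on a complex manifold diffeomorphic to $S^2\times T^4$, fibered holomorphically over $\ccc\pp^1$ by complex tori.

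\begin{rmk}\label{necessary}
On this manifold no metric invariant under the translations of $T^4$ satisfies (\ref{pos}). Such a metric is flat on each torus fiber. By the Gauss equation, $R_h(v)=|\mathrm{II}(v,v)|^2$ for $v$ tangent to the fiber, where $\mathrm{II}$ is the second fundamental form. But $\mathrm{II}(v,v)$ is a quadratic form on $\ccc^2$ with values in a complex line, so it has a nontrivial zero. Some dependence on the point of the 4-manifold, as in (\ref{AB}), is therefore unavoidable.
\end{rmk}

For a K3 surface the twistor space is simply connected. Campana \cite{cam91} proved that if the twistor space of a compact $M$ is bimeromorphic to a K\"ahler manifold, then $M$ is homeomorphic to $S^4$ or to a connected sum of complex projective planes, all with the same orientation. The intersection form of a K3 surface is indefinite, and we conclude the following.

\begin{cor}
There is a simply connected compact complex 3-fold that carries an Hermitian metric with $H>0$ and is not bimeromorphic to any K\"ahler manifold.
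\end{cor}

\subsection{Prescribed Fundamental Group}

Taubes \cite{tau92} proved that for any closed oriented smooth 4-manifold $M_0$, the connected sum $M_0\#k\overline{\ccc\pp^2}$ admits an anti-self-dual metric for all large $k$.

\begin{cor}\label{groups}
For every finitely presented group $G$ and every $n\geq3$, there is a compact Hermitian manifold of complex dimension $n$ with $H>0$ and fundamental group $G$.
\end{cor}
\begin{proof}
Take a closed oriented 4-manifold $M_0$ with $\pi_1(M_0)=G$, and let $Z$ be the twistor space of an anti-self-dual metric on $M_0\#k\overline{\ccc\pp^2}$. As $Z$ is an $S^2$-bundle over this manifold, $\pi_1(Z)=G$. Theorem \ref{main} settles the case $n=3$. For a product metric, $R(X_1+X_2)=R(X_1)+R(X_2)$. So $Z\times\ccc\pp^{n-3}$, with the Fubini-Study metric on the second factor, settles the rest.
\end{proof}

In particular there is no Hermitian analogue of the Bonnet-Myers theorem for $H$. A compact oriented hyperbolic 4-manifold is conformally flat, hence anti-self-dual. After scaling, the universal cover of its twistor space is a complete Hermitian 3-fold with $H\geq1$ and exponential volume growth.

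\section{On Rational Curves and Hopf Surfaces}\label{s5}

Twistor spaces are covered by rational curves, so one might hope that this part of the K\"ahler picture persists. It does not. On a Hopf surface the standard metric has $H\geq0$, with equality along a single line field. The off-diagonal term of (\ref{ansatz}) is then enough by itself, and no oscillation is needed. The computation is elementary and may be known to experts.

On $\ccc^2\setminus\{0\}$ put
\[r^2=|z_1|^2+|z_2|^2,\qquad\mu=\pt\log r^2,\qquad\sigma=z_1\ud z_2-z_2\ud z_1,\]
and for $0<\epsilon<1/3$ define
\[h'(X,X)=|X|^2+2\epsilon\,\re\big(\mu(X)\overline{\sigma(X)}\big),\qquad h_\epsilon=r^{-2}h'.\]
The metric $h_\epsilon$ is invariant under $SU(2)$ and under real dilations.

\begin{prop}
The metric $h_\epsilon$ has $H>0$. Hence the Hopf surface $(\ccc^2\setminus\{0\})/(z\sim2z)$, which contains no rational curve, admits an Hermitian metric satisfying (\ref{pos}).
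\end{prop}
\begin{proof}
By invariance it suffices to work at $z=(1,0)$. Let $X=(v,\xi)$ have Euclidean length one, and let $Y=(0,1)$. On the line $z=(1+\tau v,\tau\xi)$, the function $\ell=\log r^2$ satisfies
\[\pt_\tau\ell=\frac{v+\btau}{r^2},\qquad\pt_\tau\pt_{\btau}\ell=\frac{|\xi|^2}{r^4}.\]
Also $\mu(X)=\pt_\tau\ell$, $\sigma(X)=\xi$, $\overline{\mu(Y)}=\tau\xi/r^2$ and $\sigma(Y)=1+\tau v$. At $\tau=0$ this gives
\[-\pt_\tau\pt_{\btau}h'(X,X)=4\epsilon|\xi|^2\re(v\bxi),\qquad\pt_\tau h'(X,Y)=\epsilon(\xi^2-v^2),\qquad h'(Y,Y)=1.\]
Since $|v\xi|\leq\frac12$, we have $h'(X,X)\geq1-\epsilon$. By (\ref{lower}), and (\ref{conf}) with $\psi=\ell$,
\[R_{h_\epsilon}(X)\geq(1-3\epsilon)|\xi|^2+\epsilon^2|\xi^2-v^2|^2>0.\]
Finally, a rational curve in the Hopf surface would lift to a compact curve in $\ccc^2\setminus\{0\}$, which is impossible.
\end{proof}

Thus none of projectivity, rational connectedness and simple connectivity extends from K\"ahler to Hermitian metrics with $H>0$, and from complex dimension three on the fundamental group is arbitrary. Our construction does not impose the balanced condition on the metric. We do not know which fundamental groups occur if it is required.

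\end{document}
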